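\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\T}{\mathbf T}
\newcommand{\Tbar}{\overline{\mathbf T}}
\newcommand{\Torsion}{\mathcal T}
\newcommand{\Free}{\mathcal F}
\newcommand{\Arcs}{\mathcal S}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Torsion pairs in tubes via bracket vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baur, Buan and Marsh which matches
the torsion pairs in a tube with the maximal rigid objects built from finite
length, Pr\"ufer and adic modules. A torsion-free class is recorded by a
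periodic bracket vector, and two inequalities in this vector pick out the
summands of the rigid object. No tilting or cotilting theory is used.
\end{abstract}

\maketitle

\section*{Introduction}

A torsion pair, in the sense of Dickson~\cite{dickson}, can often be
recovered from a single object without self-extensions. For a tube $\T$,
this object has to be sought in the larger category $\Tbar$ of direct and
inverse limits of objects of $\T$. Baur, Buan and
Marsh~\cite[Thm.\ 4.8]{bbm} proved that taking $\Ext$-perpendicular
categories gives a bijection from the equivalence classes of maximal rigid
objects in $\Tbar$ to the torsion pairs in $\T$. Their proof rests on the
work of Buan and Krause~\cite{bk1,bk2}, which supplies the correspondence
between cotilting objects and torsion pairs with generating torsion-free
class, the identification of cotilting objects with maximal rigid ones, and
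the structure of the latter.

In this article we prove the theorem directly. For a torsion-free class
$\Free$, let $f(i)$ record how far $\Free$ extends along the $i$th ray. If
$\Free$ contains a whole ray, the summands of the corresponding maximal
rigid object are the modules $M_{ab}$ such that
$$f(c)\leq b\leq f(a)\quad\text{whenever } a<c<b.$$
The verification, Proposition~\ref{p:core}, needs no induction, no counting
of summands and no reduction to type A. The passage from the modules
$M_{ab}$ to arbitrary rigid objects of $\Tbar$ is also proved here, by
splitting off a divisible part. We quote only textbook facts, and in
particular no result of \cite{bbm,bk1,bk2}.

Several ingredients are borrowed. Bracket vectors are due to Huang and
Tamari~\cite{ht}. Thomas~\cite{thomas} used them, together with the longest
module at each vertex, to describe the torsion classes for a linearly
oriented quiver of type A; this is the closest precedent for our argument.
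The description of extensions by crossing arcs comes from
\cite{bm,warkentin} and, for infinite arcs, from~\cite{bbm}. The
inequalities above express that $M_{ab}$ is $\Ext$-injective in the direct
limit closure of $\Free$, so our inverse map is that of \cite{bk1} and
\cite[Prop.\ 4.14]{bbm}. We also keep from~\cite{bbm} the division of
torsion pairs into two types exchanged by a reflection. The use of the
divisible part is classical for abelian groups; see~\cite{ringel} for tame
hereditary algebras.

Torsion pairs in tubes have also been classified by a decomposition
procedure~\cite{ksz} and by stability data~\cite{clr}. Barkley and
Defant~\cite{bd} describe the torsion classes of two related Nakayama
algebras by periodic orders and trees. Cosilting theory gives analogous
bijections for module categories; see~\cite{als,bl}.

Section 1 lists the general facts that we use, and Section 2 sets up the
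tube and computes extensions. In Section 3 we match torsion pairs with
noncrossing collections of arcs. In Section 4 we pass from arcs to rigid
objects and obtain the theorem, with a formula for the inverse map.

\section{Preliminaries}

Let $K$ be a field and $D=\Hom_K(-,K)$. Subcategories are full, closed
under isomorphism, and contain $0$.

A \emph{torsion pair} in an abelian category consists of subcategories
$(\Torsion,\Free)$ such that $\Hom(\Torsion,\Free)=0$ and each object has a
subobject in $\Torsion$ with quotient in $\Free$. Each of the two is the
$\Hom$-perpendicular category of the other. When all objects have finite
length, the subcategories which occur as $\Free$, the \emph{torsion-free
classes}, are exactly those closed under subobjects and extensions. Dually,
the \emph{torsion classes} are those closed under quotients and extensions
(cf.~\cite{dickson}).

We use three standard facts about modules which need not be finitely
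generated.
\begin{enumerate}
\item[(F1)] Path algebras are hereditary. So if $\Ext^1(W,V)=0$, the same
holds with $W$ replaced by a submodule and $V$ by a quotient.
\item[(F2)] For a right module $V$ and a left module $W$ over a
$K$-algebra, $\Ext^1(W,DV)\cong D\Tor_1(V,W)$. The functor $\Tor_1$
commutes with filtered direct limits \cite[Ch.\ VI]{ce}.
\item[(F3)] Every module over a Nakayama algebra is a direct sum of
uniserial modules \cite[\S32]{af}.
\end{enumerate}

\section{Tubes}

\subsection{Modules}

Fix $n\geq 1$ and let $\Gamma$ be the path algebra of an oriented
$n$-cycle. Thus a $\Gamma$-module is a graded vector space
$V=\bigoplus_{c\in\Z/n}V_c$ with an operator $x$ of degree $-1$. The
\emph{tube} $\T$ of rank $n$ consists of the finite dimensional modules on
which $x$ is nilpotent. Write $\varinjlim\T$ and $\varprojlim\T$ for the
categories of filtered direct and inverse limits of objects of $\T$, and
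$\Tbar$ for their union. Note that $\varinjlim\T$ consists of the modules
on which $x$ is locally nilpotent.

In~\cite{bbm} these categories are realized using the quiver formed by a
path $n+1\to n\to\cdots\to1$ and one further arrow $n+1\to1$. This makes no
difference. The representations on which the further arrow is invertible
are closed under extensions, limits and colimits, and contracting that
arrow identifies them with the $\Gamma$-modules.

An \emph{arc} is a pair $\alpha=[i,j]$ with $i\in\Z$,
$j\in\Z\cup\{\infty\}$ and $j\geq i+2$. The module $M_\alpha=M_{ij}$ has a
basis vector $e_c$ of degree $c$ for each integer $i<c<j$, with
$xe_c=e_{c-1}$, where $e_i=0$. It is unchanged when $[i,j]$ is replaced by
a \emph{translate} $[i+kn,j+kn]$. We put $M_{i,i+1}=0$.

The modules of finite arcs are uniserial, and are the indecomposable
objects of $\T$. Those with fixed $i$ form a \emph{ray}, whose direct limit
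is the \emph{Pr\"ufer module} $M_{i,\infty}$. Those with fixed $j$ form a
\emph{coray}, whose inverse limit is the \emph{adic module}
$M_{-\infty,j}$. Pr\"ufer and adic modules are indecomposable too.

For $j$ finite, $M_{ij}$ is the cokernel of the injective map $x^{j-i-1}$
between the projective modules generated in degrees $i$ and $j-1$. Hence,
for every module $V$,
\begin{equation}\label{e:ext}
\Ext^1(M_{ij},V)\cong V_i/x^{j-i-1}V_{j-1}.
\end{equation}
In particular, $\Ext^1(X,-)$ commutes with direct sums for $X$ in $\T$.

\subsection{Crossings}

A \emph{collection} is a set of arcs closed under translation. Arcs $[a,b]$
and $[i,j]$ with $a<i<b<j$ are said to \emph{cross}, and a collection with
no such pair is \emph{noncrossing}. For a collection $\Arcs$, define
\begin{align*}
\Free(\Arcs)&=\{X\in\T:\Ext^1(X,M_\alpha)=0\text{ for all }\alpha\in\Arcs\},\\
g_\Arcs(i)&=\min\{b:[a,b]\in\Arcs,\ a<i<b\},
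\end{align*}
with $\min\emptyset=\infty$. The subcategory $\Free(\Arcs)$ is closed under
extensions and, by (F1), under submodules, so it is a torsion-free class.
Directly from the definitions,
\begin{equation}\label{e:noncrossing}
\Arcs\text{ is noncrossing}\iff j\leq g_\Arcs(i)\text{ for all }[i,j]\in\Arcs.
\end{equation}

\begin{lemma}\label{l:perp}
For a finite arc $[i,j]$, we have $M_{ij}\in\Free(\Arcs)$ if and only if
$j\leq g_\Arcs(i)$.
\end{lemma}

\begin{proof}
By~\eqref{e:ext}, a basis of $\Ext^1(M_{ij},M_{ab})$ is given by the $e_c$
with $c\equiv i\pmod n$ and $a<c<b<c+j-i$. So this space is non-zero
exactly when $a<i<b<j$ holds after translating $[a,b]$.
\end{proof}

\begin{lemma}\label{l:infinite}
Let $\Arcs$ be a noncrossing collection of finite arcs. Then $j-i\leq n$
for all $[i,j]\in\Arcs$, and $\Arcs$ lies in a noncrossing collection
containing an infinite arc.
\end{lemma}

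\begin{proof}
The bound holds since $[i,j]$ does not cross $[i+n,j+n]$. Choose a longest
arc $[i,j]$ in $\Arcs$, or any $i$ if $\Arcs$ is empty. An arc $[a,b]$ with
$a<i<b$ crosses $[i,j]$ or is longer, so it is not in $\Arcs$. Hence
$[i,\infty]$ and its translates can be added.
\end{proof}

\subsection{Duality}

The reflection $c\mapsto-c$ identifies $\Gamma$ with its opposite algebra,
so the dual of a module $V$ is again a module $V^\vee$, with
$(V^\vee)_c=D(V_{-c})$. This gives an exact duality of $\T$ with
$M_{ij}^\vee\cong M_{-j,-i}$. It exchanges rays with corays, and
torsion-free classes with torsion classes. Since $D$ turns direct limits
into inverse limits, $\varprojlim\T$ consists of the $V^\vee$ with $V$ in
$\varinjlim\T$, and the adic modules are the duals of the Pr\"ufer modules.

\begin{lemma}\label{l:dual}
Let $V$ be in $\varinjlim\T$.
\begin{enumerate}
\item[(a)] For $X$ in $\T$, we have $\Ext^1(V^\vee,X^\vee)=0$ if and only
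if $\Ext^1(X,V)=0$.
\item[(b)] We have $\Ext^1(V^\vee,V^\vee)\cong\Ext^1(V,V^{\vee\vee})$, and
this space is zero if and only if
\begin{equation}\tag{$*$}
\Ext^1(X,V)=0\text{ for every finite dimensional submodule }X\subseteq V.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), the spaces $\Ext^1(V^\vee,W^\vee)$ and $\Ext^1(W,V^{\vee\vee})$
are both dual to $\Tor_1(DV,W)$, for any $W$. For $W=X$ in $\T$, the second
is $DD\Ext^1(X,V)$ by~\eqref{e:ext}, which gives (a). For $W=V$, it
vanishes if and only if it does so for all finite dimensional submodules of
$V$, by (F1) in one direction and (F2) in the other. This gives (b).
\end{proof}

\section{Torsion pairs and noncrossing collections}

The \emph{bracket vector} of a torsion-free class $\Free$ in $\T$ is the
function
$$f\colon\Z\to\Z\cup\{\infty\},\qquad f(i)=\sup\{j>i:M_{ij}\in\Free\}.$$
It satisfies $f(i)>i$ and $f(i+n)=f(i)+n$. As $\Free$ is closed under
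submodules, an indecomposable $M_{ij}$ of $\T$ lies in $\Free$ exactly when
$j\leq f(i)$. So $f$ determines $\Free$, and $\Free$ contains a ray if and
only if $f$ takes the value $\infty$. Moreover,
\begin{equation}\label{e:nest}
i<c<f(i)\quad\Longrightarrow\quad f(c)\leq f(i).
\end{equation}
Indeed, here $M_{i,c+1}\in\Free$, so the exact sequence
$0\to M_{i,c+1}\to M_{ij}\to M_{cj}\to0$ shows that $M_{cj}\in\Free$
implies $M_{ij}\in\Free$.

\begin{proposition}\label{p:core}
The map $\Arcs\mapsto\Free(\Arcs)$ is a bijection from the maximal
noncrossing collections to the torsion-free classes containing a ray.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:perp}, the bracket vector of $\Free(\Arcs)$ is $g_\Arcs$. A
maximal noncrossing collection contains some $[i,\infty]$ by
Lemma~\ref{l:infinite}, and then $g_\Arcs(i)=\infty$
by~\eqref{e:noncrossing}. So the map is well defined.

If $g_\Arcs=g_{\Arcs'}$, then this function is also $g_{\Arcs\cup\Arcs'}$.
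So $\Arcs\cup\Arcs'$ is noncrossing by~\eqref{e:noncrossing}, and
maximality gives $\Arcs=\Arcs'$. Thus the map is injective.

Now let $\Free$ be a torsion-free class containing a ray, with bracket
vector $f$. Let $\Arcs$ be the collection of arcs $[a,b]$ such that
\begin{equation}\label{e:inverse}
f(c)\leq b\leq f(a)\quad\text{whenever }a<c<b.
\end{equation}
The left-hand inequality gives $f\leq g_\Arcs$. For the converse, fix $i$,
put $b=f(i)$, and take the largest $a<i$ with $f(a)\geq b$. It exists
because $f$ is infinite on a whole residue class. We have $f(c)\leq b$ for
$a<c<i$ by the choice of $a$, and for $i\leq c<b$ by~\eqref{e:nest}. So
$[a,b]\in\Arcs$, and $g_\Arcs(i)\leq b$. Hence $g_\Arcs=f$, that is,
$\Free(\Arcs)=\Free$.

The right-hand inequality and~\eqref{e:noncrossing} now show that $\Arcs$
is noncrossing. To see that it is maximal, let $[a,b]$ be an arc crossing
no arc of $\Arcs$. Then $b\leq g_\Arcs(a)=f(a)$. If $a<c<b<f(c)$, then
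$[a,b]$ would cross $[c,f(c)]$, which lies in $\Arcs$ by~\eqref{e:nest}.
So~\eqref{e:inverse} holds, and $[a,b]\in\Arcs$.
\end{proof}

The remaining torsion pairs are reached by duality, because of the
following observation from \cite[\S4.1]{bbm}, whose proof we include.

\begin{lemma}\label{l:dichotomy}
For a torsion pair $(\Torsion,\Free)$ in $\T$, exactly one of the following
holds: $\Free$ contains a ray, or $\Torsion$ contains a coray.
\end{lemma}

\begin{proof}
Every ray meets every coray, so at most one holds. If neither holds, then
$f(i)-i$ is finite and periodic, so the indecomposables in $\Free$ have
bounded length. Dually, so do those in $\Torsion$. A uniserial module longer
than the sum of the two bounds has no submodule in $\Torsion$ with quotient
in $\Free$, a contradiction.
\end{proof}

\section{Torsion pairs and maximal rigid objects}

\subsection{Rigid objects}

An object $U$ of $\Tbar$ is \emph{rigid} if $\Ext^1(U,U)=0$. It is
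\emph{maximal rigid} if, in addition, every indecomposable $Y$ in $\Tbar$
with $\Ext^1(U\oplus Y,U\oplus Y)=0$ is a summand of $U$. Two maximal rigid
objects are \emph{equivalent} if they have the same indecomposable summands
in $\Tbar$ (see also Remark~\ref{r:summands}). A rigid object has
\emph{Pr\"ufer type}, or \emph{adic type}, if it has a summand of that
kind.

\begin{lemma}\label{l:rigid}
Let $V$ be in $\varinjlim\T$.
\begin{enumerate}
\item[(a)] $V$ is rigid if and only if $V^\vee$ is rigid. In this case $V$
is a direct sum of modules $M_\alpha$.
\item[(b)] A direct sum of modules $M_\alpha$ is rigid if and only if their
arcs, with all translates, form a noncrossing collection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l:dual}(b), $V^\vee$ is rigid if and only if $(*)$ holds.
If $V$ is rigid, then $(*)$ holds by (F1). So assume $(*)$; we must
decompose $V$ and show that it is rigid.

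Let $I$ be the largest submodule of $V$ with $xI=I$. Taking successive
homogeneous preimages of a homogeneous basis of $I\cap\ker x$ displays $I$
as a direct sum of Pr\"ufer modules. By~\eqref{e:ext}, $\Ext^1(S,I)=0$ for
each simple $S$ in $\T$. Every non-zero object of $\varinjlim\T$ contains
such an $S$, so Baer's argument with Zorn's lemma shows that $I$ is
injective in $\varinjlim\T$. Write $V=I\oplus B$.

Suppose that $x^nB\neq0$. Then some $B_i$ contains a vector $v$ with
$x^{n-1}v\neq0=x^nv$, which generates a copy of $M_{i,i+n+1}$. By $(*)$
and~\eqref{e:ext}, we get $B_i=x^nB_i$. So $x$ is surjective on the
submodule generated by $B_i$, and $v\in I\cap B=0$, a contradiction.

Hence $x^nB=0$. By (F3), $B$ is a finite direct sum of modules
$M_\alpha\otimes_KE$, with $\alpha$ finite and $E$ a vector space. This
gives the decomposition of $V$. As $E$ is a summand of $DDE$, it also shows
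that $B$ is a summand of $V^{\vee\vee}$. So $\Ext^1(V,B)=0$ by
Lemma~\ref{l:dual}(b). Since $\Ext^1(V,I)=0$, the module $V$ is rigid.

(b) Let $V$ be the direct sum and $\Arcs$ the collection. Each finite
dimensional submodule of $V$ lies in a finite direct sum of submodules
$M_{ik}\subseteq M_{ij}$, with $[i,j]\in\Arcs$ and $k$ finite. So $(*)$
says that all these $M_{ik}$ lie in $\Free(\Arcs)$. Now apply
Lemma~\ref{l:perp} and~\eqref{e:noncrossing}.
\end{proof}

In particular, each rigid indecomposable of $\Tbar$ is some $M_\alpha$ or
$M_\alpha^\vee$, so it lies in $\T$ or is a Pr\"ufer or adic module.

\begin{lemma}\label{l:types}
\begin{enumerate}
\item[(a)] $\Ext^1(M_{i,\infty},M_{-\infty,j})\neq0$ for all $i,j$.
\item[(b)] Rigid objects of adic type lie in $\varprojlim\T$, and all other
rigid objects lie in $\varinjlim\T$.
\item[(c)] A maximal rigid object has exactly one of the two types.
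\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the residue of $j$ matters, so take $j>i+n$. Then $M_{ij}$ is a
submodule of the first module and a quotient of the second. It is not
rigid, as $[i,j]$ crosses a translate. Apply (F1).

(b) The first claim holds since $x$ is not locally nilpotent on an adic
module. Suppose that $V^\vee$ is rigid with no adic summand, where $V$ is
in $\varinjlim\T$. Then $V$ has no Pr\"ufer summand, so $x^nV=0$ by
Lemmas~\ref{l:rigid} and~\ref{l:infinite}. Thus $x^nV^\vee=0$, and $V^\vee$
lies in $\varinjlim\T$.

(c) By (a), it cannot have both. A rigid object of neither type lies in
$\varinjlim\T$ by (b), so a Pr\"ufer module can be added to it by
Lemmas~\ref{l:rigid} and~\ref{l:infinite}.
\end{proof}

\subsection{The bijection}

Let $U$ be maximal rigid. Following~\cite{bbm}, set
\begin{align*}
\Free_U&=\{X\in\T:\Ext^1(X,U)=0\}&&\text{if $U$ has Pr\"ufer type,}\\
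\Torsion_U&=\{X\in\T:\Ext^1(U,X)=0\}&&\text{if $U$ has adic type.}
\end{align*}
By (F1), the first is a torsion-free class and the second is a torsion
class. In either case, complete it to a torsion pair
$(\Torsion_U,\Free_U)$.

\begin{theorem}[Baur--Buan--Marsh]\label{t:main}
Sending $U$ to $(\Torsion_U,\Free_U)$ induces a bijection from the
equivalence classes of maximal rigid objects in $\Tbar$ to the torsion
pairs in $\T$. The object $U$ has Pr\"ufer type exactly when $\Free_U$
contains a ray, and adic type exactly when $\Torsion_U$ contains a coray.
\end{theorem}

\begin{proof}
Let $U$ be rigid of Pr\"ufer type, and let $\Arcs_U$ consist of the arcs
$\alpha$ such that $M_\alpha$ is a summand of $U$. By Lemmas~\ref{l:types}
and~\ref{l:rigid}, the collection $\Arcs_U$ is noncrossing, $U$ is a direct
sum of modules $M_\alpha$ with $\alpha\in\Arcs_U$, and $U\oplus M_\beta$ is
rigid if and only if $\Arcs_U$ stays noncrossing when $\beta$ and its
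translates are added. The only other rigid indecomposables are adic, and
by Lemma~\ref{l:types}(a) these can neither occur in $U$ nor be added to
it. So $\Arcs_U$ lists the indecomposable summands of $U$, and $U$ is
maximal rigid if and only if $\Arcs_U$ is maximal noncrossing. Every
maximal noncrossing collection $\Arcs$ arises in this way, from
$\bigoplus_{\alpha\in\Arcs}M_\alpha$, which has Pr\"ufer type by
Lemma~\ref{l:infinite}. Finally, $\Free_U=\Free(\Arcs_U)$. By
Proposition~\ref{p:core}, the classes of Pr\"ufer type therefore correspond
bijectively to the torsion pairs with a ray in $\Free$.

Let $U$ be rigid of adic type, so that $U=V^\vee$ with $V$ in
$\varinjlim\T$. Now let $\Arcs_U$ consist of the $\alpha$ such that
$M_\alpha^\vee$ is a summand of $U$. By Lemma~\ref{l:rigid}(a), $V$ is a
direct sum of modules $M_\alpha$ with $\alpha\in\Arcs_U$, and the rigidity
of $U\oplus M_\beta^\vee$ or $M_\alpha^\vee\oplus M_\beta^\vee$ is
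equivalent to that of $V\oplus M_\beta$ or $M_\alpha\oplus M_\beta$. So the
same argument, with Pr\"ufer and adic modules exchanged, shows that
$U\mapsto\Arcs_U$ is a bijection from the classes of maximal rigid objects
of adic type to the maximal noncrossing collections. Applying
Lemma~\ref{l:dual}(a) to $V$ and to the $M_\alpha$ gives
$\Torsion_U=\Free(\Arcs_U)^\vee$. By Proposition~\ref{p:core}, these
classes correspond bijectively to the torsion pairs with a coray in
$\Torsion$.

By Lemmas~\ref{l:types}(c) and~\ref{l:dichotomy}, the two cases are
disjoint and exhaustive on both sides.
\end{proof}

\begin{remark}\label{r:summands}
Taking indecomposable summands among all modules gives the same notion of
equivalence, since such a summand $N$ of a rigid object $U$ lies in
$\Tbar$. This is clear for $U$ in $\varinjlim\T$. Otherwise $U$ is a
product of modules $M_\alpha^\vee$. As $\bigcap_kx^kU=0$, the summand $N$
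is a submodule over the completed path algebra. Over that algebra, adic
modules are projective and their non-zero submodules are adic. So $N$ is
adic if it projects non-trivially to an adic factor, and $x^nN=0$ if it
does not.
\end{remark}

\subsection{The inverse map}

The proof of Proposition~\ref{p:core} also yields a list of the summands.

\begin{corollary}
Let $(\Torsion,\Free)$ be a torsion pair such that $\Free$ contains a ray.
Let $f$ be the bracket vector of $\Free$, and put
$a(i)=\max\{a<i:f(a)\geq f(i)\}$. The corresponding maximal rigid object is
$$U=\bigoplus_{i=0}^{n-1}M_{a(i),f(i)},$$
and these $n$ summands are pairwise non-isomorphic. The torsion pair
$(\Free^\vee,\Torsion^\vee)$ corresponds to $U^\vee$.
\end{corollary}

\begin{proof}
We saw that $i\mapsto[a(i),f(i)]$ maps $\Z$ to the collection $\Arcs$
of~\eqref{e:inverse}, and it commutes with translation by $n$. It suffices
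to show that it is bijective. It is injective, since $i$ is recovered from
its image $[a,b]$ as the least $i>a$ with $f(i)\geq b$. For any
$[a,b]\in\Arcs$, this least $i$ exists and satisfies $i<b$, because
$f(b-1)\geq b$ if $b$ is finite and $f(a+n)=\infty$ otherwise.
Then~\eqref{e:inverse} gives $f(i)=b$ and $a(i)=a$.
\end{proof}

For example, let $n=3$ and let $\Free$ be the additive closure of the ray
of modules $M_{0j}$. Then $(f(0),f(1),f(2))=(\infty,2,3)$, and
$U=M_{0,\infty}\oplus M_{0,2}\oplus M_{0,3}$.

\begin{thebibliography}{BBM}

\bibitem[AF]{af} F. W. Anderson and K. R. Fuller, \emph{Rings and
categories of modules}, 2nd ed., Springer, 1992.

\bibitem[ALS]{als} L. Angeleri H\"ugel, R. Laking and F. Sentieri,
\emph{Torsion pairs via the Ziegler spectrum}, arXiv:2403.00475.

\bibitem[BD]{bd} G. Barkley and C. Defant, \emph{The affine Tamari
lattice}, arXiv:2502.07198.

\bibitem[BBM]{bbm} K. Baur, A. B. Buan and R. J. Marsh, \emph{Torsion pairs
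and rigid objects in tubes}, Algebr. Represent. Theory 17 (2014), 565--591.
Numbering as in arXiv:1112.6132.

\bibitem[BL]{bl} K. Baur and R. Laking, \emph{Classification of cosilting
modules in type $\tilde A$}, arXiv:1911.02495.

\bibitem[BM]{bm} K. Baur and R. J. Marsh, \emph{A geometric model of tube
categories}, J. Algebra 362 (2012), 178--191.

\bibitem[BK1]{bk1} A. B. Buan and H. Krause, \emph{Cotilting modules over
tame hereditary algebras}, Pacific J. Math. 211 (2003), 41--59.

\bibitem[BK2]{bk2} A. B. Buan and H. Krause, \emph{Tilting and cotilting
for quivers of type $\tilde A_n$}, J. Pure Appl. Algebra 190 (2004), 1--21.

\bibitem[CE]{ce} H. Cartan and S. Eilenberg, \emph{Homological algebra},
Princeton University Press, 1956.

\bibitem[CLR]{clr} M. Chen, Y. Lin and S. Ruan, \emph{Stability approach to
torsion pairs on abelian categories}, arXiv:2303.12599.

\bibitem[D]{dickson} S. E. Dickson, \emph{A torsion theory for abelian
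categories}, Trans. Amer. Math. Soc. 121 (1966), 223--235.

\bibitem[HT]{ht} S. Huang and D. Tamari, \emph{Problems of associativity: a
simple proof for the lattice property of systems ordered by a
semi-associative law}, J. Combin. Theory Ser. A 13 (1972), 7--13.

\bibitem[KSZ]{ksz} F. Kong, K. Song and P. Zhang, \emph{Decomposition of
torsion pairs on module categories}, arXiv:1205.1324.

\bibitem[R]{ringel} C. M. Ringel, \emph{Infinite dimensional
representations of finite dimensional hereditary algebras}, Symposia Math.
23 (1979), 321--412.

\bibitem[T]{thomas} H. Thomas, \emph{The Tamari lattice as it arises in
quiver representations}, arXiv:1110.3040.

\bibitem[W]{warkentin} M. Warkentin, \emph{Fadenmoduln \"uber $\tilde A_n$
und Cluster-Kombinatorik}, Diplomarbeit, Universit\"at Bonn, 2008.

\end{thebibliography}

\end{document}
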